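# A shorter proof of the sharp lower bound for restricted sumsets, including the Freiman–Lev conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $h^\wedge A$ for the set of sums of $h$ distinct elements of $A$.

**Theorem 1** (Wang [W]). *Let $A\subseteq[0,L]$ be a set of $k\ge9$ integers with $0,L\in A$ and $\gcd A=1$. For $1\le h\le k-1$,*
$$|h^\wedge A|\ge h(k-h)-k+2+\min\{L,\ h(k-h)-\mathbf 1_h\},$$
*where $\mathbf 1_h=1$ if $h\in\{2,k-2\}$ and $\mathbf 1_h=0$ otherwise.*

**Previous work.** The case $h=2$ is the Freiman–Lev conjecture. Lev [L1] proved it for $L\le 2k-5$, and Schoen [S] proved it asymptotically. Wang and Tang completed it by an extensive case analysis in three papers [WT1, WT2, WT3]. For $h\ge3$, dense sets were treated in [TW]. Wang [W] proved the general theorem, using the Freiman–Lev theorem as an input, and showed that the bound is sharp.

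**What is new.** We prove Theorem 1, including the case $h=2$, without quoting any result of these papers. There are two new ingredients.

1. *A short proof of the Freiman–Lev conjecture* (Section 3). It rests on the expression $x_ix_{i+3}-x_{i+1}x_{i+2}$ for a linear recurrence sequence $x$, and it replaces [WT1–WT3].
2. *An induction that follows one well-filled interval* (Section 5). Wang's induction controls the whole span of the sumset, which requires a second simultaneous assertion and delicate extremal estimates. We only lengthen one interval by $k+1$ at each step. This replaces Sections 5 and 7 and most of Section 6 of [W].

The remaining ideas are known, and are reproved here. Reduction modulo $L$ goes back to [LS, L1]. Section 4 shortens Section 3 of [W] and follows its plan; its last step is Olson's averaging argument [O]. Lemmas 2, 9 and 10, and the use of three intervals in Lemma 12, are adapted from [W].

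Lemma 3 is a case of a conjecture of Lev [L2]; for related algebraic methods see [GS, PS, P]. The recent preprint [X], which I could not consult in full, concerns Lev's conjectures. I therefore claim no priority for the statement of Lemma 3.

## 2. Tools and notation

All groups other than $\mathbb Z$ and $\mathbb C^*$ are finite and cyclic. A set is *aperiodic* if its stabilizer is trivial. A *proper coset* is a coset of a proper subgroup. We write $2\cdot X=\{2x:x\in X\}$. We quote five published results.

- **Kneser** [Kn]. If $H$ is the stabilizer of $X_1+\dots+X_j$, this sumset has at least $\sum|X_i+H|-(j-1)|H|$ elements. For $j=2$, equality holds if $|X_1+X_2|<|X_1|+|X_2|$.
- **Kemperman** (see [Gr, §2]). Suppose $|X|,|Y|\ge2$, $X$ lies in no proper coset of $G$, $X+Y$ is aperiodic, and $|X+Y|=|X|+|Y|-1\le|G|-2$. Then either $X$ is an arithmetic progression, or there is a subgroup $0\ne K\ne G$ such that each of $X,Y$ consists of full $K$-cosets and a nonempty proper part of one more.
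- **GGH** [GGH, Theorem 1.1]. In a cyclic group, $|j^\wedge X|\ge|X|$ for $1\le j<|X|$. For $2\le j\le|X|-2$ the inequality is strict, unless $X$ is a coset or a union of two cosets of the subgroup of order 2.
- **Nathanson** [N]. If $X\subset\mathbb Z$, $|X|\ge5$, $2\le j\le|X|-2$ and $|j^\wedge X|=j(|X|-j)+1$, then $X$ is an arithmetic progression.
- **Dias da Silva–Hamidoune** [DH], in one case only: $3^\wedge X=\mathbb Z/13\mathbb Z$ for any seven residues $X$.

We also use the pigeonhole fact that $2^\wedge X=G$ whenever $2|X|\ge|G|+3$.

A finite set of integers is *primitive* if its differences have gcd 1. Its *hull* is the smallest interval containing it, and its *holes* are the non-elements in the hull. The *length* of an interval is its cardinality.

Let $A=\{0=a_1<\dots<a_k=L\}$ be primitive, with $k\ge4$, and put $m=k-h$. Theorem 1 is trivial for $h=1$, and $|h^\wedge A|=|m^\wedge A|$, so we assume $2\le h\le m$. Put
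$$S=h^\wedge A,\qquad g=L-k+1,\qquad e=|S|-hm-1,\qquad \delta=(h-1)(m-1)-e.$$
Thus $A$ has $g$ holes. For $h\ge3$, Theorem 1 says that $e\ge g$ or $\delta\le0$.

Start with the $h$ smallest elements of $A$. Move the largest of them up one place at a time to the top, then the next largest, and so on. This gives $hm+1$ increasing sums, so $e\ge0$. Any $m+1$ consecutive steps cross distinct gaps of $A$. Hence:

> **(Chain)** An interval in the hull of $S$ that contains at most $m$ elements of $S$ contains at most $g$ holes.

Let $g_j$ be the number of holes of $\{a_{j+1},\dots,a_{k-j}\}$, and put $\lambda=g_0+\dots+g_{h-1}\le hg$. The hull of $S$ has length $hm+1+\lambda$, so $S$ has $\lambda-e$ holes.

Put $J=A\setminus\{0,L\}$ and $T=(h-1)^\wedge J$. Let $g',e',\delta'$ be the parameters of $(J,h-1)$. Let $C$ and $U$ be the images of $A$ and $S$ in $G=\mathbb Z/L\mathbb Z$. Then $n:=|C|=k-1$ and $U=(h-1)^\wedge C\cup h^\wedge C$. Since $T\cup(T+L)\subseteq S$, the largest element of $S$ in a residue class is never in $T$. Therefore
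$$|S|\ge|T|+|U|,\qquad e\ge e'+|U|-k+1,\qquad\delta\le\delta'+2k-4-|U|.\tag{1}$$
These three inequalities are equivalent, and they do not need $h\le m$.

**Lemma 2.** *Let $h\ge3$ and $\delta\ge1$.*

*(a) Every set $A\setminus\{a\}$ is primitive. So no proper subgroup of $G$ contains $n-1$ points of $C$.*

*(b) If $J$ is not primitive, then $\delta=1$; if also $k\ge7$, then $L=2k-4$.*

*Proof.* (a) Otherwise the sums that use $a$ differ from those that do not. Then $|S|\ge h(m-1)+(h-1)m+2$, which means $\delta\le0$.

(b) Let $J\subset a+d\mathbb Z$ with $d\ge2$ maximal. By (a), neither $0$ nor $L$ is congruent to $a$, so $h^\wedge J$ is disjoint from $T\cup(T+L)$. By GGH, $T$ meets at least $k-2$ classes modulo $L$. Hence $|S|\ge h(m-2)+1+|T|+k-2$, which gives $\delta\le h-m+1\le1$.

So equality holds throughout. If $k\ge7$, GGH shows that $J$ is a coset modulo $L$. Then $L=d(k-2)$ and $\gcd(a,d)=1$. If $d\ge3$, the set $L+(h-2)^\wedge J$ gives further sums in a third class modulo $d$. So $d=2$. ∎

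## 3. Two summands

For a finite set $Z\subset\mathbb C^*$, let $V(Z)$ be the space of sequences $x_i=\sum_{z\in Z}\hat x(z)z^i$, $i\in\mathbb Z$. By Vandermonde's determinant, a nonzero member has at most $|Z|-1$ consecutive zeros. Up to a scalar, exactly one nonzero member vanishes at $|Z|-1$ given consecutive indices, and all its coefficients are nonzero.

Put $x^*_i=x_ix_{i+3}-x_{i+1}x_{i+2}$. If $x^*=0$, then two adjacent nonzero terms of $x$ force both their neighbours to be nonzero. Hence:

> **(R)** If $x^*=0$ and $x$ has a zero term, then $x_ix_{i+1}=0$ for all $i$.

**Lemma 3.** *Let $C$ be an $n$-element subset of a cyclic group, with doubling injective on $C$. If $2^\wedge C\ne C+C$, then $|2^\wedge C|\ge2n-3$.*

*Proof.* Embed the group in $\mathbb C^*$. The squares of the elements of $C$ are distinct. So there is $x\in V(C)$, with all coefficients nonzero, such that $x_1=x_3=\dots=x_{2n-3}=0$.

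The diagonal terms cancel in $x^*$, so $x^*\in V(2^\wedge C)$. Also $x^*_i=0$ for $0\le i\le2n-5$. If $|2^\wedge C|\le2n-4$, then $x^*=0$, and (R) gives $x_ix_{i+1}=0$ for all $i$. But if $c\in C$ and $c^2\notin2^\wedge C$, the coefficient of $c^{2i}$ in $x_ix_{i+1}$ is $c\,\hat x(c)^2\ne0$. ∎

The next lemma handles the element of order 2.

**Lemma 4.** *Let $P\subseteq Q$ be subsets of a cyclic group, of sizes $t$ and $s$. Let $D$ be the set of $c\in P$ for which $2c$ has a unique representation in $P+Q$. If $r=|D|\ge1$, then*
$$2|P+Q|-r\ge2(s+t)-4.$$
*If equality holds, then $r\in\{2,4\}$ and $(s-t)(c-c')=0$ for all $c,c'\in D$.*

*Proof.* Work in $\mathbb C^*$. Put $n=s+t$ and $Z=\{z:z^2\in PQ\}\setminus D$, so that $|Z|=2|PQ|-r$. Choose nonzero $p\in V(P)$ and $q\in V(Q)$ vanishing on $[1,t-1]$ and $[1,s-1]$ respectively. For an integer $a$ put
$$x_{2j}=p_j,\qquad x_{2j+1}=q_{j+a},\qquad w^{(a)}_i=(-1)^ix_ix_{i+1}.$$
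The coefficient of $z^i$ in $w^{(a)}$ is
$$\tfrac12\sum_{uv=z^2}\hat p(u)\hat q(v)v^a(1-u/z).$$
For $c\in D$, it vanishes at $z=c$ and equals $\hat p(c)\hat q(c)c^a$ at $z=-c$. Thus $0\ne w^{(a)}\in V(Z)$.

The sequence $w^{(a)}$ vanishes on $[1,2t-2]\cup[2-2a,2s-1-2a]$. For $a=2-t$ and for $a=s-1$, this gives $2n-5$ consecutive zeros. So $|Z|\ge2n-4$.

Suppose equality holds. Then $r$ is even, and $w^{(2-t)}_i=\kappa\,w^{(s-1)}_{i+3-2s}$ for a constant $\kappa$. Comparing coefficients at $-c$ gives $c^{s-t}=-\kappa$ for every $c\in D$.

Finally take $a=3-t$. Then $x^*$ vanishes on $[1,2n-9]$. Its even and odd subsequences lie in $V(PQ\setminus\{c^2:c\in D\})$, which has dimension $n-2-r/2$. If $r\ge6$, then $x^*=0$, and (R) contradicts $w^{(a)}\ne0$. ∎

A *hexagon* is a translate of $\{0,\pm a,\pm b,\pm(a+b)\}$ with $0<a<b$.

**Theorem 5.** *If $h=2$ and $|S|\le3k-8$, then $U=G$ or $A$ is a hexagon.*

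By (1), this gives $|2^\wedge A|\ge k-2+\min\{L,2k-5\}$ for $k\ne7$, which is the Freiman–Lev conjecture.

*Proof.* Assume $U\ne G$. Call an integer $y$ *doubled* if $y,y+L\in S$. Every element of $J$ is doubled. Let $\rho$ count the other doubled integers. Since $S\subseteq[1,2L-1]$, we have $|S|=|U|+k-2+\rho$, so
$$|U|+\rho\le2n-4.\tag2$$

*Step 1: $2^\wedge C\ne C+C$.* Otherwise $U=C+C$. Let $K$ be its stabilizer and put $\varepsilon=|C+K|-n$. Kneser's theorem gives $|U|\ge2n+2\varepsilon-|K|$. Since $C$ generates $G$ and $C+K\ne G$, there are $x,y\in C$ with $x+y\notin C+K$. At least $|K|-\varepsilon$ elements of $A$ lie over each of $x+K$ and $y+K$. They give at least $2(|K|-\varepsilon)-3$ elements of $S$ over $x+y+K$. So $\rho\ge|K|-2\varepsilon-3$, contradicting (2).

By Lemma 3, $L=2d$ is even and $C_2=\{x\in C:x+d\in C\}$ is nonempty. Put $C_1=C\setminus C_2$ and $\nu=|C_1|$. Let $P,Q$ be the images of $C_2,C$ modulo $d$, and define $D$ and $r$ as in Lemma 4. Then $|P|+|Q|=n$ and $|Q|-|P|=\nu$.

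Let $W$ be the set of sums $x+y$ with $x\in C_2$, $y\in C$ and $x\ne y$. It equals $C_2+C$ with the $r$ elements $2c$, for $c$ over $D$, removed. So $|W|=2|P+Q|-r$.

*Step 2: $r\ge1$.* Otherwise $W=C_2+C$. Let $K$ be its stabilizer and put $\varepsilon=|C+K|-2|Q|$. Then $|W|\ge2n+\varepsilon-|K|$. Take $c\in C$ with $2c\notin2^\wedge C$. The coset $2c+K$ misses $W$, so $C'=C\cap(c+K)$ lies in $C_1$ and $2|C'|\ge|K|-\varepsilon$. Lemma 3 gives $|2^\wedge C'|\ge|K|-\varepsilon-3$. Hence $|U|\ge2n-3$, contradicting (2).

Now (2) forces equality in Lemma 4, and also $U=W$ and $\rho=0$. In particular $2^\wedge Q\subseteq P+Q$. Also $0\notin D$, since $0\in U$. Put $B=\{b\in A:b+d\in A\}$. Every element of $2^\wedge B$ is doubled, so
$$2^\wedge B\subseteq J.\tag3$$

*Step 3: the case $\nu=0$.* Here $A=B\cup(B+d)$ and $0,d\in B$. So $|B|\ge4$, and (3) gives $|2^\wedge B|\le2|B|-3$. If $|B|\ge5$, then $B$ and $A$ are progressions by Nathanson's theorem, and $U=G$. If $|B|=4$, then $B=\{0,a,b,a+b\}$ and $A$ is a hexagon.

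It remains to exclude $\nu\ge1$.

*Step 4: $Q+Q=P+Q$.* By Lemma 4, $D$ lies in a coset of size at most $\nu$. For $c\in D$, the sets $D$ and $2c-D$ share only $c$. So $\nu\ge2r-1>r$.

Suppose $x\in Q$ and $2x\notin P+Q$. Form $P'$ from $Q$ by deleting the other solution of $2y=2x$, if it is present. Then $P\subseteq P'$, and $j=|P'\setminus P|\ge\nu-1\ge r$. Each element of $(P'+Q)\setminus(P+Q)$ is represented only as the double of one or two elements of $P'\setminus P$. So Lemma 4 for $(P',Q)$ gives
$$2(n+j)-4\le2|P+Q|+j=2n-4+r+j.$$
Hence $j=r=\nu-1$. Equality then holds in Lemma 4 with $|Q|-|P'|=1$, which that lemma rules out.

*Step 5: $r=2$.* Let $K$ be the stabilizer of $Q+Q$, and put $E=(Q+K)\setminus Q$. Since $|Q+Q|=2|Q|-\nu-2+r/2$, Kneser's theorem gives
$$|K|=2|E|+\nu+2-r/2.$$
Fix $c\in D$, and put $\Gamma=c+K$ and $P_0=P\cap\Gamma$. The map $x\mapsto2c-x$ sends $P_0\setminus\{c\}$ into $E\cap\Gamma$. Therefore
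$$|K|\le2|E\cap\Gamma|+1+|(Q\setminus P)\cap\Gamma|.$$
Compare the two displays, using $r\le4$. We see that $E\subseteq\Gamma$, and that $\Gamma$ contains all but at most $r/2-1$ of the $\nu\ge3$ points of $Q\setminus P$. So $\Gamma$ does not depend on $c$. Moreover, $2c-E$ consists of $P_0\setminus\{c\}$ and at most $r/2-1$ further points.

Suppose $r=4$. If there is a further point $u_c$, then $u_c\ne c$, and summing elements gives $u_c-c=2|E|c-\sum E-\sum P_0$. This does not depend on $c$, because $2|E|=|K|-\nu$ annihilates $D-D$. Now embed the group in $\mathbb C^*$ and add the elements as complex numbers. All four $c\in D$ satisfy
$$c^2\sum_{x\in E}x^{-1}=\sum_{x\in P_0}x+(\tau-1)c,$$
where $\tau=u_c/c\ne1$, or $\tau=0$ if there is no further point. A nonzero polynomial of degree at most 2 cannot have four roots. So $r=2$.

*Step 6: the contradiction.* Let $0<c<c'<d$ represent $D$, and put $H=\langle2(c'-c)\rangle\le G$. By Step 5, the reflections in $c$ and in $c'$ preserve $Q\setminus P$. Since $2c,2c'\notin U$, it follows that
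$$2c+d-C_1=C_1=2c'+d-C_1.$$
Thus $C_1+H=C_1$. So $d\notin H$, $|H|$ is odd, and $c'$ lies in $\Lambda=c+H+\{0,d\}$.

Step 5 also shows that translation by $2(c'-c)$ maps $P_0\setminus\{c\}$ onto $P_0\setminus\{c'\}$ and preserves $P\setminus P_0$. Hence $C\setminus\Lambda$ is a union of $H$-cosets.

Suppose $0\in\Lambda$. Then two of $c,c',c+d,c'+d$ lie over $d+H$. Add them to the elements of $A$ over a coset $x+H\subseteq C_1$. This gives more than $|H|$ elements of $S$ over $x+d+H$, a coset that misses $C$. So $\rho>0$, a contradiction.

Suppose $0\notin\Lambda$. Then $A$ contains all multiples of $\ell=L/|H|$ in $[0,L]$. Also $2c\notin\Lambda\cup C$, so $2c+H$ misses $C$. By (3), $c+c'\in C$, so $c'-c\notin H$. Therefore $c'+d\equiv c\pmod\ell$. Every $y\equiv c\pmod\ell$ in $[c,c'+d]$ is then doubled, and so lies in $A$. Since $|H|$ is odd, these $y$ include $c+d\pm\ell/2$. Their sum shows that $2c\in U$, a contradiction. ∎

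## 4. More summands in a cyclic group

In this section, $C$ is any generating $n$-element subset of $G=\mathbb Z/L\mathbb Z$ containing $0$. Let $\mu(s)$ count the two-element subsets of $C$ with sum $s$, and put $\mathcal P=\{s:\mu(s)\ge2\}$. Pairs with the same sum are disjoint, so $C+\mathcal P\subseteq3^\wedge C$.

If $n=5$ and $|2^\wedge C|\le6$, then $|\mathcal P|\ge4$, and Kneser's theorem gives $|C+\mathcal P|\ge\min\{L,8\}$. Since $|3^\wedge C|=|2^\wedge C|$, we conclude that
$$|2^\wedge C|\ge\min\{L,7\}\qquad(n=5).\tag4$$

Now let $n\ge6$. Call $X\subseteq G$ *large* if $|X|\ge\min\{L,2n-2\}$, and moreover $|X|\ge2n-1$ when $n\ge7$ and $L\ge2n$.

**Lemma 6.** *If $|\mathcal P|\le n-2$, then $2^\wedge C$ is large, unless $C$ is a union of two cosets of a subgroup of order 3.*

*Proof.* Suppose $2^\wedge C$ is not large. Put $t=\lfloor n/2\rfloor$, $F=\{s:\mu(s)=t\}$ and $f=|F|$. From
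$$\tbinom n2\le|2^\wedge C|+(t-2)|\mathcal P|+f$$
we get $f\ge2$ for even $n$, and $f\ge n-3\ge4$ for odd $n$.

Let $n$ be even. Then $C=s-C$ for each $s\in F$, so $C$ has a stabilizer $H\ne0$. Also $C\ne G$. If $C$ has three or more $H$-cosets, GGH in $G/H$ gives $|\mathcal P|\ge n$. If it has two, $H$ and $x+H$, with $|H|\ge4$, then $2x\notin H$. Now $\mathcal P$ contains $x+H$ and at least half of each of $H$ and $2x+H$, so again $|\mathcal P|\ge n$.

Let $n$ be odd. For $s\in F$, the point left unpaired is $u_s=\sum C-ts$, and $x\mapsto s-x$ preserves $C\setminus\{u_s\}$. So $\mu(2s-s')\ge t-1\ge2$ for $s,s'\in F$. Hence $E=2\cdot F-F$ satisfies $F\subseteq E\subseteq\mathcal P$ and $|E|\le f+1$.

Let $H$ be the stabilizer of $E$. Kneser's theorem gives $|2\cdot F+H|\le|H|+1$. If $H=0$, this makes $F$, and hence $E$, periodic, which is absurd. So $2\cdot F$ lies in one $H$-coset. It follows that $E$ is a coset, necessarily of $H$.

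All the $u_s$ lie in one $H$-coset, and $|H|<n$. Choose $x\in C$ outside that coset. Then $Y=F-x\subseteq C$. If $Y+Y$ misses $E$, it contains at most $f+1-|H|$ points of $\mathcal P$, so
$$\tbinom f2\le|H|+(f/2-1)(f+1-|H|)\le3f/2-1.$$
This is false for $f\ge4$. Hence $Y+Y\subseteq E$, and so $Y\subseteq x+H$. Thus no $y\in Y$ is a point $u_s$, and therefore $2\cdot Y\subseteq E\setminus F$. But $|2\cdot Y|\ge2>|E\setminus F|$. ∎

**Lemma 7.** *If $|\mathcal P|\ge n-1$ and no proper coset contains $n-1$ points of $C$, then $3^\wedge C$ is large.*

*Proof.* Suppose not. Then $3^\wedge C\ne G$ and $|3^\wedge C|\le2n-2$, with equality only if $n\ge7$ and $L\ge2n$. Let $H$ be the stabilizer of $V=C+\mathcal P$. Bars denote images in $G/H$, and *fibres* are the nonempty intersections of $C$ with $H$-cosets. The sets $\bar V$ and $\bar C$ are aperiodic, and $|\bar C|\ge2$. With $\varepsilon=|C+H|-n$, Kneser's theorem gives
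$$n+\varepsilon+|\mathcal P+H|-|H|=|V|\le2n-2.\tag5$$
So $\varepsilon\le|H|-1$.

*Case 1: $\varepsilon\le|H|-2$.* Then $|\bar{\mathcal P}|=|\bar C|$ and $|\bar V|=2|\bar C|-1$. By pigeonhole $2^\wedge\bar C\subseteq\bar{\mathcal P}$, so $|\bar C|\le3$ by GGH. Kneser's theorem shows that $\bar V\ne\bar C+\bar C+\bar C$, so $3x\notin V$ for some $x\in C$. The fibre $X$ of $x$ has at least $|H|-\varepsilon$ points. Hence
$$|3^\wedge C|\ge|V|+|3^\wedge X|\ge|V|+|X|-2\ge2n-2+\varepsilon.$$
So $n\ge7$, $\varepsilon=0$ and $|X|\le3$, which means $|H|=|\bar C|=3$.

Now $|\bar C-\bar C|=|\bar V|=5$, so $\bar C$ is a progression. Write $C=z+\{-y,0,y\}+H$. Then $\bar y$ has order at least 6, so $3z\pm3y$ are two distinct elements of $3^\wedge C\setminus V$. This gives $|3^\wedge C|\ge17$, a contradiction.

In the remaining cases $\varepsilon=|H|-1$. Then (5) gives $|\mathcal P+H|=n-1$, $V=3^\wedge C$, $n\ge7$ and $L\ge2n$.

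*Case 2: $\varepsilon=|H|-1\ge1$.* Write $|\bar C|=a+1$, so that $|\bar{\mathcal P}|=a$ and $|\bar V|=2a$. If $a=1$, one fibre has at least three points and the other at least two, so $|\bar V|\ge3$. Hence $a\ge2$, and $2^\wedge\bar C\not\subseteq\bar{\mathcal P}$ by GGH.

Two fibres with at least two points each give more than $|H|$ pairs, and so a repeated sum. Therefore one fibre is a single point, and the other $a$ fibres are full. Let $B\subset\bar C$ be their image.

- If $|H|\ge3$, then $\bar V=B+B+\bar C$ has at least $3a-1>2a$ elements.
- If $|H|=2$, then $a\ge3$, and $\bar V=B+2^\wedge\bar C$ has at least $2a+1$ elements by Kneser and GGH.

*Case 3: $H=0$.* A progression has $|3^\wedge C|=\min\{L,3n-8\}>2n-2$. So Kemperman's theorem supplies a subgroup $K$. Let $X$ be the partial $K$-coset of $C$. Since $|K|$ does not divide $|\mathcal P|=n-1$, we have $2\le|X|<|K|$. Thus $\mathcal P$ contains the sum of any two distinct $K$-cosets that meet $C$.

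By GGH, only two such cosets exist, so $n=|K|+|X|$ and $|K|\ge4$. Now $3^\wedge C$ contains three full cosets. As it is not $G$, it also contains $3^\wedge X$ in a fourth. Its size is at least $3|K|+|X|-2\ge2n-1$, a contradiction. ∎

**Proposition 8.** *Let $n\ge6$ and $2\le p\le n-3$, and put $U_p(C)=p^\wedge C\cup(p+1)^\wedge C$. Then $|U_p(C)|\ge\min\{L,2n-2\}$. If no proper subgroup contains $n-1$ points of $C$, then $U_p(C)$ is large.*

*Proof.* Write $U=U_p(C)$. By complementation we may assume $p\le(n-1)/2$. We use induction on $n$.

Suppose first that $C'=C\setminus\{x\}$ lies in a coset of a proper subgroup $K$, chosen minimal. The disjoint sets $p^\wedge C'$ and $x+(p-1)^\wedge C'$ give $|U|\ge2n-2$ by GGH. For the second assertion we may assume $x=0$ and $L\ge2n$. If $K$ has index at least 3, then $(p+1)^\wedge C'$ lies in a third coset. If it has index 2, then $C'$ is not a coset, so $|p^\wedge C'|\ge n$.

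Next, suppose $C=H\cup(x+H)$ with $|H|=3$. Then $p=2$, and $U$ contains $H+\{0,x,2x\}$ and $3x$. This suffices.

In all other cases, Lemmas 6 and 7 show that $2^\wedge C$ or $3^\wedge C$ is large. This settles $p=2$.

Let $p\ge3$. If some $\mu(s)\ge\lfloor p/2\rfloor+2$, any pair or triple can be enlarged to size $p$ or $p+1$ by adding pairs of sum $s$. Then $U$ contains translates of both $2^\wedge C$ and $3^\wedge C$. So assume $\mu\le\lfloor p/2\rfloor+1$ everywhere.

*The case $p=3$.* By Lemma 7 we may assume $|\mathcal P|\le n-2$. Then, as $n\ge7$,
$$n|3^\wedge C|\ge\sum_{x\in C}|2^\wedge(C\setminus\{x\})|=(n-2)\tbinom n2-(n-4)|\mathcal P|>n(2n-2).$$

*The case $p\ge4$, $L\le2n+1$.* Here $n\ge9$, and we show that $p^\wedge C=G$. Otherwise, for every $B\subseteq C$ with $|B|\le n-p+4$, the set $4^\wedge B$ misses some $z$. Let $\mu_B$ count pairs in $B$.

Every pair in $B$ of sum $s$ meets every pair of sum $z-s$. So $\mu_B(s)\le1$ if $2s=z$. If $s\ne z-s$ and both sums occur, each occurs at most twice. Both occur twice only if $z-2s$ has order 2, which happens for at most one set $\{s,z-s\}$. Hence
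$$\sum_s\min\{\mu_B(s),3\}\le3\lfloor L/2\rfloor+1\le3n+1.$$
Let $b$ be least with $y:=\binom b2\ge4n$. Then $y<5n$, and $b\le n-p+4$ because $(n+9)(n+7)\ge32n$. Choose $B$ of size $b$ uniformly at random. Two given disjoint pairs lie in $B$ with probability at most $(y/\binom n2)^2$, and $\mu-1\le(n-1)/4$. So $\mathbb E\sum\mu_B(\mu_B-1)\le y^2/(2n)$.

For integers $j\ge0$ we have $\min\{j,3\}\ge j-j(j-1)/10$. The displayed sum therefore has mean at least $y-y^2/(20n)\ge3.2n>3n+1$, a contradiction.

*The case $p\ge4$, $L\ge2n+2$.* Suppose $|U|\le2n-2$.

Assume first that a proper subgroup $K$ contains at least $n-3$ points of $C$. We may assume that $C'=C\cap K$ generates $K$. For distinct $x,y\in C\setminus K$, the set $U$ contains
$$U_p(C'),\quad x+U_{p-1}(C'),\quad y+U_{p-1}(C'),\quad x+y+U_{p-2}(C').$$
If $K$ has index at least 3, we can choose $x,y$ so that these sets occupy at least three cosets. Then $|U|\ge3(n-3)\ge2n$ by GGH. If the index is 2, induction applied to the last two sets gives $|U|\ge2\min\{L/2,2n-8\}>2n$. So there is no such $K$.

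For distinct $x,y\in C^*=C\setminus\{0\}$, induction now gives $|U_{p-1}(C\setminus\{x,y\})|\ge2n-5$. The translates of this set by $x$ and by $y$ both lie in $U$. So the subadditive function $\partial(d)=|(U+d)\setminus U|$ is at most 3 on $\Delta=C^*-C^*$.

The set $\Delta$ generates $G$. By Kneser's theorem $|\Delta|\ge14$, unless $C^*$ is a union of two cosets of order 4. That exception would give $n=9$, $p=4$ and some $\mu(s)=4$, which we have excluded. Kneser's theorem also shows that the $j$-fold sumset of $\Delta$ has at least $\min\{L,7(j+1)\}$ elements. So we can list $G$ as $d_0=0,d_1,d_2,\dots$ with $\partial(d_i)\le\max\{3,3i/7\}$.

Put $u=\min\{|U|,L-|U|\}\ge4$. The function $\partial$ is unchanged when $U$ is replaced by its complement. Hence $\partial\le u$ and $\sum_d(u-\partial(d))=u^2$. The first 14 terms give $u(14-u)\le39$, so $u\ge11$. The first $2u$ terms give $u^2\le9+\frac37u(2u-1)$, so $u\le6$. This is a contradiction. ∎

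## 5. The induction

We return to the notation of Section 2. By (1) and Proposition 8,
$$|U|\ge\min\{L,2k-4\},\qquad e\ge e'+\min\{g,k-3\}\qquad(h\ge3,\ k\ge7).\tag6$$

For a set $E=\{x_1<\dots<x_N\}$ with $\gamma$ holes and for $2\le r\le N-2$, define $I_r(E)=[\alpha_r,\beta_r]$ by
$$\alpha_r=2x_1+2\gamma+1+\sum_{i=1}^{r-2}(x_i+2),\qquad\beta_r=2x_N-2\gamma-1+\sum_{i=1}^{r-2}(x_{N+1-i}-2).$$
This interval lies in the hull of $r^\wedge E$. The formula for the length of a hull gives
$$|I_2|\ge2N-3-2\gamma,\qquad|I_r|\ge r(N-r)+1-\gamma\quad(r\ge3).\tag7$$

**Lemma 9.** *If $\gamma\le N-1-\max\{r,3\}$, then $I_r(E)\subseteq r^\wedge E$.*

*Proof.* Take $x_1=0$ and $x_N=l$. For $2\gamma+1\le u\le l$, there are more than $\gamma$ pairs $\{i,u-i\}$ with $0\le i<u/2$, so one lies in $E$. For $u\ge2\gamma+3$ we can take $i\ge1$ and add $0$. By symmetry, this settles $r=2$, and also $r=3$ outside $(l,2l)$.

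For $0<u<l$, pigeonhole modulo $l$ gives distinct $x,y\in E\setminus\{l\}$ with sum $u$ or $u+l$. Adding $l$ or $0$ respectively shows that $u+l\in3^\wedge E$.

For $r\ge4$, induction puts $x_1+I_{r-1}(E\setminus\{x_1\})$ and $x_N+I_{r-1}(E\setminus\{x_N\})$ in $r^\wedge E$. These intervals are $[\alpha_r,v]$ and $[u,\beta_r]$, where $[u,v]=x_1+x_N+I_{r-2}(E\setminus\{x_1,x_N\})$. By (7), $u\le v$. ∎

**Lemma 10.** *Let $h=3$, and let $J$ be a primitive hexagon of diameter at least 10. If $\delta\ge1$, then $g'=4$ and $g\le8\le e$.*

*Proof.* Translate so that $J=\{0,\pm a,\pm b,\pm(a+b)\}$, where $b\ne2a,3a$. Let the endpoints of $A$ be $a+b+t$ and $-(a+b+t')$. Then
$$2^\wedge J=J\cup\pm\{b-a,2a+b,a+2b\},$$
and $3^\wedge J=2^\wedge J\cup2\cdot J$ has 19 elements. Let $f(t)$ count the positive sums $a+b+t+s$, with $s\in2^\wedge J$, that lie outside $3^\wedge J$. Then $19+f(t)+f(t')\le|S|\le28$.

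Each of the seven values $s\ge0$ is counted unless $t+s\in\{a,b-a,b,a+b\}$. At most three values fail, and at most one fails if $t\ge a+b$. Three fail only if $t=a$, or if $t=b-a$ and $2b=3a$. When $t=a$, the value $s=a-b$ is also counted, unless $b=4a$ or $2b=3a$.

So $f(t)\ge4$, with equality only if $a+b=5$ and $t\le2$. It follows that $a+b=5$, $t+t'\le2+4$ and $|S|\ge27$. ∎

Call $(A,h)$ *exceptional* in two cases: if $h=2$ and $A$ is a hexagon with $L\ge10$, or if $h=m=3$ and $e=2$. Call it *small* if $A$ is primitive, $\delta\ge2$, and it is not exceptional.

**Proposition 11.** *Let $(A,h)$ be small. Then:*

1. *$e\ge g$;*
2. *every interval of length $k+3$ in the hull of $S$ contains at least four elements of $S$;*
3. *if $2e\ge k$, some interval of length $(h+1)(m+1)$ contains at most $e$ non-elements of $S$.*

We use two sufficient conditions. Property 2 follows from (Chain) if $g\le k-1$ and $m\ge3$. Property 3 holds if deleting at most $2e-k$ elements of $S$ leaves a set with at most $e$ holes: take an interval inside, or containing, the hull of that set. In particular, property 3 holds if $\lambda\le2e$.

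**Lemma 12.** *Suppose $h\ge3$, and $(J,h-1)$ is small and has properties 1–3. If $\delta\ge1$, then $(A,h)$ has property 1. If $\delta\ge2$, it has all three.*

*Proof.* Put $p=h-1$, $q=m-1$ and $N=p+q=k-2$. Since $\delta'\ge2$, we have $q\ge3$, so (6) applies.

We first prove property 3 when $g<m$. Lemma 9 gives $I_h(A)\subseteq S$. Put $s=a_1+\dots+a_{h-1}$. Then $\alpha_h-s\le2g+h-1<L$. So every hole of $S$ to the left of $I_h(A)$ is $s+x$, for a hole $x>a_h$ of $A$. Symmetrically, holes to the right come from holes $x<a_{m+1}$. Thus $S$ has at most $g+g'$ holes, and $g+g'\le g+e'\le e$ by (6). For property 3 we may therefore assume $g\ge m$.

*Case 1: $2e'\ge N$.* Some interval $\Omega$ of length $hm$ has at most $e'$ non-elements of $T$. So $|U|\ge\min\{L,hm\}-e'$, and (1) gives $e\ge\min\{L,hm\}-k+1$. Since $\delta\ge1$, we get $L<hm$ and $e\ge g$.

Now let $\delta\ge2$. Then
$$|T\cap(T+L)|\ge2|T|-|S|=2e'-N+\delta\ge2.\tag8$$

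*Property 2.* An interval inside the hull of $T$ or of $T+L$ is covered by property 2 for $J$. Any other interval in the hull of $S$ contains $T\cap(T+L)$. If it has at most three elements of $S$, then (8) gives $2g'\le2e'\le N+1$. By (Chain) for $T$ and for $T+L$, its length is at most $3+2g'\le k+2$.

*Property 3.* Slide $\Omega$, without losing elements of $T$, until it lies in the hull of $T$ or ends at $\max T$. The next $k+1$ integers lie in the hull of $T+L$, by (8) and because $k+1\le L<hm$. At most $k-3$ of them are missing from $S$, by property 2 for $J$. At most $\max\{g,h\}=g$ are missing, by (Chain). By (6), appending them to $\Omega$ gives the required interval.

*Case 2: $2e'<N$.* Here $g'\le e'\le q-1$. Write $I_r=I_r(J)=[\alpha_r,\beta_r]$. We claim that $I_r\subseteq r^\wedge J$ for $2\le r\le p+1$.

This is Lemma 9 unless $g'=e'=q-1$. In that case smallness gives $p\ge3$ and $q\ge4$. Let $J^\circ$ be $J$ without its endpoints. By (6) for $J$ and Nathanson's theorem, $J^\circ$ is a progression. It is an interval, since $g'<N-3$. For $r\ge3$, Proposition 8 and (1) now show that $r^\wedge J$ fills its hull. For $r=2$, Lemma 9 still applies. This proves the claim.

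Next we show that $I=[\alpha_p,\beta_p+L]$ lies in $S$. Otherwise, take $w\notin S$ with $\beta_p<w<\alpha_p+L$. Since $I_{p+1}\subseteq S$, we may assume, after reflecting $A$ if necessary, that $I_{p+1}$ lies to the left of $w$. Then $I_p$ and $I_{p+1}$ lie in $(w-L,w)$.

The set $R=(p-1)^\wedge J\cup T$ satisfies $R+L\subseteq S$, so $w-L\notin R$. We find $2p+1$ elements of $R$ in $(w-L,\alpha_{p+1})$. By (7), $|I_p|\ge2p+1$, and this suffices if $\alpha_{p+1}-\alpha_p\ge2p+1$. Otherwise $p+1\le\alpha_{p+1}-\alpha_p\le2p$, and it is enough to show that $[\alpha_p-p,\alpha_p-1]\subseteq R$.

- For $p\ge3$, this follows from $p\le\alpha_p-\alpha_{p-1}\le2p-1\le|I_{p-1}|$.
- For $p=2$, we have $\min J\le2$. So Lemma 9 gives $I_2(J\cup\{0\})\subseteq R$, and this interval starts at $\alpha_2-2$ and has length at least 5.

Hence $|U|\ge|I_{p+1}|+2p+1\ge hm-g'$. Then (1) gives $\delta\le0$, a contradiction.

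So $I\subseteq S$. Therefore $U=G$ and $e\ge g+e'$, which gives property 1.

For property 2, an interval in the hull of $S$ lies in the hull of $T$, in the hull of $T+L$, or in $I$, or else it contains $I_p$ or $I_p+L$.

For property 3, it suffices that $|I|+e\ge(h+1)(m+1)=hm+1+k$. By (7), the left side is at least $hm+1+2g$ if $p\ge3$, and at least $hm+1+2g-g'$ if $p=2$. Both bounds suffice, because $g\ge m$, and because $g'\le e'\le m-4$ when $p=2$. ∎

*Proof of Proposition 11.* Note that $\delta\ge2$ forces $m\ge3$. We use induction on $h$.

If $h=2$, then $U=G$ by Theorem 5, or by pigeonhole for a hexagon with $L\le8$. So $g\le e\le k-5$ and $\lambda\le2e$. If $h=m=3$, then $e\le1$. By (1) and (4), $U=G$ and $g\le e$. All three properties follow in both cases.

Otherwise $h\ge3$ and $k\ge7$, and $J$ is primitive by Lemma 2. If $(J,h-1)$ is small, apply Lemma 12. Three cases remain.

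*(a) $\delta'\le1$.* By (1) and (6), $g\le k-4$ and $e\ge(h-2)(m-2)-1+g$. This gives properties 1 and 2. Also
$$2e-\lambda\ge(h-2)(2m-4-g)+(hg-\lambda)-2,$$
and the first two terms on the right are nonnegative. So $S$ has at most $e+2$ holes. If it has more than $e$, then either $(h,m,g,\lambda)=(3,4,3,9)$, or $h=m\ge4$, $g=2m-4$ and $\lambda\ge hg-1$. In both cases $g_{h-1}\ge3$ and $2e>k$.

The first and last gaps of $S$ are $a_{h+1}-a_h$ and $a_{m+1}-a_m$. Since $m\le h+1$, one of them contains at least two holes. Deleting the corresponding endpoint of $S$ proves property 3.

*(b) $J$ is an exceptional hexagon and $h=3$.* Lemma 10 gives $g\le e$, $g\le k-1$ and $\lambda\le16\le2e$.

*(c) $h=m=4$ and $e'=2$.* By (1), $|U|\le12$. Lemma 2 and Proposition 8 exclude $L\ge14$, and the Dias da Silva–Hamidoune theorem excludes $L=13$. So $g\le5$ and $e\ge g+2$, which gives properties 1 and 2.

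If $e=4$, then $\lambda\le4g\le2e$. If $e\ge5$, delete both endpoints of $S$. This leaves $g+g_1+g_2-g_3-e$ holes, which is at most $e$ unless $g=g_1=g_2=5$ and $g_3=0$. In that case $J=\{1,2,x,x+1,10,11\}$. Then (1) and (4), applied to $J$, give $|T|\ge6+7$, contradicting $e'=2$. ∎

*Proof of Theorem 1.* Theorem 5 settles $h=2$. For $3\le h\le m$ and $k\ge9$, we need $e\ge g$ or $\delta\le0$. Proposition 11 covers $\delta\ge2$, so let $\delta=1$.

If $L<hm$, then $g\le(h-1)(m-1)-1=e$. Otherwise $L\ge hm\ge2k$. By Lemma 2 and Proposition 8, $J$ is primitive and $|U|\ge2k-3$. So $\delta'\ge2$ by (1). The pair $(J,h-1)$ is not exceptional, by Lemma 10 and because $|J|\ge7$. It is therefore small, and Proposition 11 and Lemma 12 give $e\ge g$. ∎
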